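\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,tikz-cd}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Embp}{\mathrm{Emb}_\partial}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
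\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}

\title{Lie operations and differentials in homotopy calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that unstable homotopy operations respect the Goodwillie filtration and act on the layers as spectral Lie operations. More precisely, the Taylor tower of every reduced finitary functor defines an algebra over a monad on filtered spaces, whose layers are free spectral Lie algebras. We deduce a chain rule for the Goodwillie differentials of an arbitrary operation, a Leibniz rule for compositions in all filtrations, and a transgression theorem for power operations. This extends results of Kosanovi\'c and Malin from the bracket to all operations, and answers a question of Konovalov. The main tool is a weighted Taylor tower, defined by a Rees construction. We also observe that Kosanovi\'c's bracket in the isotopy calculus of arcs is not compatible with differentials.
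\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two families of operations meet in the Goodwillie tower of a pointed space $X$. The homotopy groups of wedges of spheres act on $\pi_*X$ by composition. The layers of the tower form the free spectral Lie algebra on $\Si X$ \cite{Johnson,AM,Ching}, so the homotopy groups of free spectral Lie algebras act on the first page of the Goodwillie spectral sequence. Each family contains a bracket, but also much more, such as power operations and compositions with elements of the homotopy groups of spheres.

Kosanovi\'c \cite[Theorem~A]{Kos} compared the two brackets on the classes that canonical Samelson maps define in the layers of a suspension. Malin \cite{Malin} then proved that the Goodwillie spectral sequence of any simply connected space is a spectral sequence of Lie algebras, which starts from the spectral Lie bracket and converges to the Samelson bracket.

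In this paper we treat all operations at once. Theorem~\ref{mainthm:A} compares the two families, and Theorems~\ref{mainthm:B} and~\ref{mainthm:C} describe how they interact with differentials. There are no connectivity hypotheses, and the identity can be replaced by any reduced finitary functor. Further literature is discussed in Remark~\ref{rem:related}.

%%%%%%%%%%%
\subsection{Homotopy calculus}

Let $\cS_*$ be the $\infty$-category of pointed spaces, and let $\Phi\colon\cB\to\cS_*$ be a reduced finitary functor on a differentiable $\infty$-category (see \S\ref{subsec:towers}). The main example is the identity functor $I$ of $\cS_*$, which we often omit from the notation. The \emph{Goodwillie filtration} of $\Phi$ is
\[
    \Phi=F^1\Phi\longleftarrow F^2\Phi\longleftarrow\cdots,\qquad F^n\Phi\coloneqq\fib(\Phi\to P_{n-1}\Phi).
\]
Fix $X\in\cB$ and write the layers as $D_n\Phi(X)=\Oi\bA_n$. The spectra $\bA=(\bA_n)_{n\geq1}$ form a graded algebra over the (shifted) spectral Lie operad $\partial_*I$. For a graded spectrum $E=(E_p)_{p\geq1}$ let $\bL_n(E)$ be the part of total weight $n$ in the free algebra
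\[
    \bigoplus_{q\geq1}\Big(\partial_qI\wedge\big(\textstyle\bigoplus_pE_p\big)^{\wedge q}\Big)_{h\Sigma_q},
\]
where $E_p$ has weight $p$. A graded map $u\colon E\to\bA$ extends to maps $u_\#\colon\bL_n(E)\to\bA_n$. If $E$ is a sum of spheres, then the elements of $\pi_*\bL_n(E)$ are the \emph{spectral Lie operations}, and $u_\#$ evaluates them on the classes $u$.

A \emph{filtered space} is a sequence $Y=(Y_1\leftarrow Y_2\leftarrow\cdots)$ in $\cS_*$, and $\gr_pY$ is the cofibre of $Y_{p+1}\to Y_p$. A filtered map $x\colon Y\to F^\bullet\Phi(X)$ has a \emph{leading term} $\bar x\colon\gr\Si Y\to\bA$, since $F^{p+1}\Phi$ is the fibre of $F^p\Phi\to D_p\Phi$.

\begin{mainthm}\label{mainthm:A}
For every filtered space $Y$ there is a natural tower $\cdots\to P^w_2Y\to P^w_1Y\to P^w_0Y=*$ under $Y_1$ with the following properties.
\begin{enumerate}
\item Its $n$-th layer is naturally equivalent to $\Oi\bL_n(\gr\Si Y)$.
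\item Every filtered map $x\colon Y\to F^\bullet\Phi(X)$ induces a map of towers $P^w_nY\to P_n\Phi(X)$ under $x_1\colon Y_1\to\Phi(X)$. On the $n$-th layers this map is homotopic to $\Oi\bar x_\#$.
\item The filtration $W^nY\coloneqq\fib(Y_1\to P^w_{n-1}Y)$ defines a monad $W$ on filtered spaces, and $F^\bullet\Phi(X)$ is a $W$-algebra. For $\Phi=I$ it is the free $W$-algebra on $(X\leftarrow *\leftarrow\cdots)$.
\end{enumerate}
\end{mainthm}

For example, let $Y$ be a wedge of spheres $S^{k_i}$ placed in weights $p_i$. Suppose that the classes $x_i\in\pi_{k_i}F^{p_i}\Phi(X)$ have leading terms $\bar x_i$, and that $\theta\in\pi_*(\bigvee S^{k_i})$ lifts to $W^nY$, with the Lie operation $\bar\theta$ as leading term. Then the composite $\theta(x_1,x_2,\dots)$ has Goodwillie filtration at least $n$, with leading term $\bar\theta(\bar x_1,\bar x_2,\dots)$. The comparison of brackets is the case where $\theta$ is the Whitehead product. Cell complexes $Y$ that are not wedges of spheres give the same conclusion for partially defined operations, such as Toda brackets and higher Whitehead products, once the defining system is filtered.

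%%%%%%%%%%%
\subsection{Differentials}\label{subsec:intro-diff}

Put $F^n_r\Phi\coloneqq\fib(P_{n+r-1}\Phi\to P_{n-1}\Phi)$. An \emph{$r$-cycle of filtration $n$} on a pointed space $Z$ is a map $z\colon Z\to F^n_r\Phi(X)$. It has a leading term $\bar z$ and an obstruction $d_rz$ to lifting to an $(r+1)$-cycle:
\[
    \bar z\colon\Si Z\to\bA_n,\qquad d_rz\colon\Si Z\to\Sigma\bA_{n+r}.
\]
If $Z$ is a sphere, the leading terms of $r$-cycles are the classes that survive to the page $E_r$ of the Goodwillie spectral sequence, and $d_rz$ represents the differential of $\bar z$. We define $W^n_rY$ and its cycles in the same way, using the tower $P^wY$.

Write $\bA[r]_p\coloneqq\bA_{p+r}$, and let $\bL'_n(E;E')$ be the summand of $\bL_n(E\oplus E')$ that is linear in $E'$. Graded maps $u\colon E\to\bA$ and $v\colon E\to\Sigma\bA[r]$ determine the \emph{derivation}
\begin{equation}\label{eq:derivation}
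    \delta_u(v)\colon\ \bL_n(E)\xrightarrow{\bL_n(u,v)}\bL_n(\bA\oplus\Sigma\bA[r])\xrightarrow{\ \pr\ }\Sigma\bL'_n(\bA;\bA[r])\longrightarrow\Sigma\bA_{n+r},
\end{equation}
where the last map is the algebra structure. In words, one applies $v$ to one input of an operation and $u$ to the others, in all possible ways.

\begin{mainthm}\label{mainthm:B}
Let $Y$ be the wedge of pointed spaces $Y_p$ placed in weights $p\geq1$. Given $r$-cycles $x_p\colon Y_p\to F^p_r\Phi(X)$ and $\theta\colon Z\to W^n_rY$, there is an $r$-cycle $\theta(x)\colon Z\to F^n_r\Phi(X)$ with leading term $\bar x_\#\circ\bar\theta$ and with
\begin{equation}\label{eq:chain}
    d_r\big(\theta(x)\big)=\Sigma\bar x_\#\circ d_r\theta\;+\;\delta_{\bar x}(d_rx)\circ\bar\theta .
\end{equation}
\end{mainthm}

For the Whitehead product $d_r\theta=0$, and \eqref{eq:chain} is the Leibniz rule for the bracket (Corollary~\ref{cor:bracket}). One might hope that $d_r$ is a derivation for every spectral Lie operation. This is false (Remark~\ref{rem:sharp}), and the first summand of \eqref{eq:chain} is exactly the defect.

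If the source of $x$ is a suspension we can follow composites to later pages. For pointed spaces $Y$ and $Z$, the rule $(u,\vartheta)\mapsto u_\#\circ\vartheta$ is a pairing
\begin{equation}\label{eq:pairing}
    \Map_*(Y,D_p\Phi(X))\wedge\Map_*(Z,D_qY)\longrightarrow\Map_*(Z,D_{pq}\Phi(X)).
\end{equation}
Denote by $\bullet$ the induced product on homotopy groups. A cycle on $\Sigma^tY$ has its leading term in $\pi_t$, and its differential in $\pi_{t-1}$, of such a mapping space.

\begin{mainthm}\label{mainthm:C}
Let $x\colon\Sigma^tY\to F^p_r\Phi(X)$ be an $r$-cycle and $\theta\colon\Sigma^{t'}Z\to F^q_sY$ an $s$-cycle, where $t,t'\geq1$. Put $\ell\coloneqq\min(qr,ps)$. Then there is an $\ell$-cycle $x\bullet\theta$ of filtration $pq$ with leading term $\bar x\bullet\bar\theta$ and with
\[
    d_\ell(x\bullet\theta)=
    \begin{cases}
        d_rx\bullet\bar\theta, & qr<ps,\\
        d_rx\bullet\bar\theta+(-1)^t\,\bar x\bullet d_s\theta, & qr=ps,\\
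        (-1)^t\,\bar x\bullet d_s\theta, & qr>ps.
    \end{cases}
\]
\end{mainthm}

Konovalov \cite[Theorem~5.2.10]{Kon} proved a Leibniz rule for composites of two classes of filtration one. In the discussion after that theorem he left the case of arbitrary filtrations open. Theorem~\ref{mainthm:C} settles it for $t\geq1$, and Theorem~\ref{mainthm:B} gives the formula for $t=0$. The case $qr<ps$ is a transgression theorem for power operations (Corollary~\ref{cor:Kudo}).

We prove all three theorems with $\cS_*$ replaced by an arbitrary differentiable $\infty$-category $\cC$, and with the spectral Lie operad replaced by the derivatives of the identity of $\cC$.

%%%%%%%%%%%
\subsection{Isotopy calculus}

In \cite[Theorem~B]{Kos} a bracket $[-,-]_{\mathrm{ext}}$ is constructed on the layers of the embedding tower of $\Embp(D^1,M)$. It is natural to ask if it is compatible with differentials as well. Proposition~\ref{prop:isotopy} shows that it is not, already when $M$ is a disc.

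\begin{rem}\label{rem:related}
Our main input is the chain rule for derivatives, due to Arone and Ching \cite{AC}, in the form proved by Blans and Blom \cite{BB1,BB2}. Blans and Heuts \cite{BH} use it to relate Whitehead and spectral Lie brackets. The idea of getting coherent structure from the universal property of $F^\bullet\Phi$ is used for smash products in \cite[Proposition~2.2]{Malin}, and our \S\ref{subsec:symbols} is parallel to \cite[\S3.2]{Malin}. Goodwillie towers that run at different speeds appear in the work of Brantner and Heuts on wedges \cite{BrH}. Behrens \cite{Behrens} studied Lie power operations and Goodwillie differentials for spheres. Filtered universal examples for operations in a spectral sequence are familiar from Bruner's work \cite{BMMS}, and Corollary~\ref{cor:Kudo} is modelled on Kudo's theorem \cite{Kudo}.

We do not compute the classes $d_r\theta$, which include the Goodwillie differentials of spheres. The comparison with Lie algebras in Theorem~\ref{mainthm:A}(2) is made up to homotopy, which is all that the spectral sequence sees.
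\end{rem}

\subsection*{Outline}
In \S\ref{sec:background} we collect \textit{background} on towers and derivatives, and prove two lemmas for comparing natural transformations.

In \S\ref{sec:weighted} we construct \textit{weighted towers} and prove Theorem~\ref{mainthm:A}. The key step is Proposition~\ref{prop:key}.

In \S\ref{sec:differentials} we study \textit{differentials} and prove Theorems~\ref{mainthm:B} and~\ref{mainthm:C}.

In \S\ref{sec:calculi} we give \textit{applications} to homotopy calculus, and the counterexample in isotopy calculus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

We recall Taylor towers in \S\ref{subsec:towers} and the chain rule for derivatives in \S\ref{subsec:derivatives}. In \S\ref{subsec:symbols} we relate the chain rule to maps into infinite loop spaces.

%%%%%%%%%%%
\subsection{Towers}\label{subsec:towers}

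As in \cite{BB1}, an $\infty$-category is \emph{differentiable} if it is pointed and presentable, and its filtered colimits commute with finite limits. All functors whose Taylor towers we consider go between such categories and preserve the zero object and filtered colimits. A functor is \emph{$n$-reduced} if $P_{n-1}$ of it is trivial. We use the following facts from \cite{GooIII} and \cite[\S\S6.1.1--6.1.2]{HA}.
\begin{itemize}
\item[(T1)] $P_n$ is a left exact localisation that commutes with filtered colimits, and with all colimits if the target is stable. Hence $n$-reduced functors are closed under colimits, and the space of maps from an $n$-reduced to an $(n-1)$-excisive functor is contractible. If $J$ preserves colimits, then $P_n(HJ)=(P_nH)J$.
\item[(T2)] The assignment $\bH\mapsto\Oi\bH\Si$ is an equivalence from $n$-homogeneous functors $\Sp\cB\to\Sp\cC$ to $n$-homogeneous functors $\cB\to\cC$. We abbreviate $\Oi\bH\Si$ to $\Oi\bH$, and write $D_nH=\Oi\bD_nH$. There is a natural fibre sequence $P_nH\to P_{n-1}H\to\Oi\Sigma\bD_nH$.
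\end{itemize}
Thus $\bD_n$ preserves finite limits and filtered colimits, and a map is a $P_n$-equivalence if and only if its fibre is $(n+1)$-reduced. A map from an $n$-reduced to an $n$-homogeneous functor is determined by its effect on $\bD_n$.

Since $F^n_r\Phi=P_{n+r-1}F^n\Phi$, from (T2) we get fibre sequences
\begin{equation}\label{eq:kappa}
    F^n_{r+1}\Phi\longrightarrow F^n_r\Phi\xrightarrow{\ \kappa\ }\Oi\Sigma\bD_{n+r}\Phi .
\end{equation}
We define $d_rz\coloneqq\kappa\circ z$. If the source of $z$ is a suspension, this is the image of $z$ under the connecting map of the fibration $F^n_{r+1}\Phi\to F^n_r\Phi$. We also put $F^n_\infty\Phi\coloneqq F^n\Phi$.

The next lemma is a relative form of (T2). Let $f\colon\Psi'\to\Psi$ be a $P_{N-1}$-equivalence, put $\bK\coloneqq\bD_N(\fib f)$, and let $\bE$ be $N$-homogeneous. A map $\beta\colon\Psi\to\Oi\Sigma\bE$ together with a nullhomotopy of $\beta f$ induces a map $\fib f\to\Oi\bE$, and hence a map $\beta^\flat\colon\bK\to\bE$. For example, in \eqref{eq:kappa} we have $\kappa^\flat=\mathrm{id}$.

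\begin{lem}\label{lem:obstruction}
There is a map $k_f\colon\Psi\to\Oi\Sigma\bK$ such that $\beta\simeq\Oi\Sigma\beta^\flat\circ k_f$ for all such $\beta$. In particular, if $\beta_0^\flat\simeq\beta_1^\flat+\beta_2^\flat$ then $\beta_0\simeq\beta_1+\beta_2$.
\end{lem}
\begin{proof}
Write $B\coloneqq\Oi\Sigma\bD_N$. By (T2) we have a map, natural in $f$:
\[
    k'_f\colon\ \Psi\to P_N\Psi\simeq P_{N-1}\Psi'\times_{B\Psi}*\longrightarrow B\Psi'\times_{B\Psi}*\simeq B(\fib f).
\]
For $f_0\colon *\to\Oi\Sigma\bE$ this is an equivalence, natural in $\bE$. By (T2) it has the form $\Oi\Sigma e_\bE$ for a natural automorphism $e_\bE$ of $\bE$. Now $\beta$ and its nullhomotopy form a map of arrows $f\to f_0$, so $\Oi\Sigma e_\bE\circ\beta\simeq\Oi\Sigma\beta^\flat\circ k'_f$. As $e$ is natural, we can take $k_f\coloneqq\Oi\Sigma e_\bK^{-1}\circ k'_f$.
\end{proof}

%%%%%%%%%%%
\subsection{Derivatives}\label{subsec:derivatives}

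By a \emph{power series} we mean a direct sum $\bigoplus_{n\geq1}\bH_n$ of $n$-homogeneous functors between stable categories. Maps of power series preserve the degree $n$. So power series are the same as symmetric sequences in the sense of \cite{BB1}, and their composition is the composition product. The derivatives of a functor $H$ form the power series $\bD H\coloneqq\bigoplus_n\bD_nH$.

\begin{thm}[Blans--Blom]\label{thm:BB}
\leavevmode
\begin{enumerate}
\item There are coherently natural, associative and unital maps $m\colon\bD H\circ\bD G\to\bD(HG)$ \cite[Theorem~3.3.2]{BB1}.
\item These identify $\bD(HG)$ with the realisation of the bar construction $[k]\mapsto\bD H\circ(\bD I)^{\circ k}\circ\bD G$, where $I$ is the identity of the middle category \cite[Theorem~4.4.7]{BB1}. In particular, $m$ is an equivalence if that category is stable.
\item For power series $\bH$ there are natural equivalences $\bD\bH\simeq\bH$, under which $m$ becomes the identity \cite[Appendix~A]{BB2}.
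\item For $\cS_*$ the monad $\bD I$ is that of the spectral Lie operad \cite[Theorem~5.6]{BB2}.
\end{enumerate}
\end{thm}

From now on fix a differentiable $\cC$ and a functor $\Phi\colon\cB\to\cC$. Put $\bL\coloneqq\bD I_\cC$ and $\bA_n\coloneqq\bD_n\Phi$, now viewed as functors of $X$. The algebra structure from the introduction is $\lambda\coloneqq m\colon\bL\circ\bD\Phi\to\bD\Phi$. We use the letter $\lambda$ also for the induced maps $\bL_n(\bA)\to\bA_n$ and $\bL'_n(\bA;\bA[r])\to\bA_{n+r}$.

\begin{lem}\label{lem:lowest}
\leavevmode
\begin{enumerate}
\item If $H$ is $q$-reduced and $G$ is $p$-reduced, then $HG$ is $pq$-reduced and $m\colon\bD_qH\circ\bD_pG\to\bD_{pq}(HG)$ is an equivalence.
\item If $J$ preserves colimits, then $m\colon\bD H\circ\bD_1J\to\bD(HJ)$ is an equivalence for every $H$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) the bar construction vanishes in degrees below $pq$. It is constant in degree $pq$, because $\bD_1I$ is the identity. For (2) apply (1) to $(F^qH)J=F^q(HJ)$ for each $q$.
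\end{proof}

%%%%%%%%%%%
\subsection{Symbols}\label{subsec:symbols}

\begin{defn}
A \emph{symbol} of a functor $H$ is a map $\sigma\colon H\to\Oi\bH$, where $\bH$ is a power series. Equivalently, it is a map $\Si H\to\bH\Si$. If $\tau\colon G\to\Oi\bG$ is another symbol, then $\sigma*\tau$ is the symbol of $HG$ given by $\Si HG\to\bH\Si G\to\bH\bG\Si$.
\end{defn}

The power series $\bD\Si$ and $\bD\Oi$ are identities, so a symbol induces a map
\begin{equation}\label{eq:Dsigma}
    \bD H=\bD\Si\circ\bD H\xrightarrow{\ m\ }\bD(\Si H)\xrightarrow{\ \sigma\ }\bD(\bH\Si)\xleftarrow[\simeq]{\ m\ }\bD\bH\circ\bD\Si\simeq\bH .
\end{equation}
For the identity symbol of $H=\Oi\bH$ this is an equivalence. Indeed, $m\colon\bD\Oi\circ\bD(\bH\Si)\to\bD H$ is an equivalence, and the counit $\Si\Oi\to I$ is a $P_1$-equivalence. We use this equivalence to match the derivatives of \cite{BB1} with the deloopings in (T2). With that convention \eqref{eq:Dsigma} is simply $\bD\sigma$.

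\begin{lem}\label{lem:symbols}
There is a homotopy $\bD(\sigma*\tau)\circ m\simeq\bD\sigma\circ\bD\tau$ of maps $\bD H\circ\bD G\to\bH\circ\bG$, natural in the symbols $\sigma$ and $\tau$. On the right, $\circ$ denotes the composition product.
\end{lem}
\begin{proof}
Consider the diagram
\[\begin{tikzcd}
    \bD\Si\circ\bD H\circ\bD G\rar\dar{m} & \bD\bH\circ\bD\Si\circ\bD G\rar\dar{m} & \bD\bH\circ\bD\bG\circ\bD\Si\dar{m}[swap]{\simeq}\\
    \bD(\Si HG)\rar{\sigma} & \bD(\bH\Si G)\rar{\tau} & \bD(\bH\bG\Si),
\end{tikzcd}\]
whose top arrows are \eqref{eq:Dsigma} for $\sigma$ and for $\tau$. It commutes because $m$ is natural and associative. By Theorem~\ref{thm:BB}(3) the right vertical arrow is compatible with the identifications of its two ends with $\bH\circ\bG$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filtered objects and weighted towers}\label{sec:weighted}

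We define the weighted tower in \S\ref{subsec:Rees} and compute its layers in \S\ref{subsec:layers}. In \S\ref{subsec:connective} and \S\ref{subsec:composites} we apply it to Goodwillie filtrations, and in \S\ref{subsec:proof-A} we prove Theorem~\ref{mainthm:A}.

%%%%%%%%%%%
\subsection{The Rees construction}\label{subsec:Rees}

Let $\cF$ be the category of sequences $Y_1\leftarrow Y_2\leftarrow\cdots$ in $\cC$, and let $\cG\coloneqq\prod_{p\geq1}\cC$. Both are differentiable. For $A\in\cC$ let $A(p)\in\cF$ be the sequence that is constantly $A$ in the places up to $p$, and $*$ afterwards. This is what we mean by \emph{$A$ placed in weight $p$}. For $Y\in\cG$ put
\[
    \spl Y\coloneqq\bigvee_pY_p(p)\in\cF,\qquad V(Y)\coloneqq(\spl Y)_1=\bigvee_pY_p\in\cC .
\]
The functor $\spl$ is left adjoint to the forgetful functor $\cF\to\cG$, and $\gr\spl Y=Y$.

The category $\cF$ is the tensor product of $\cC$ with presheaves on $1\to2\to\cdots$. So a colimit-preserving functor out of $\cF$ is specified by its values on the sequences $A(1)\to A(2)\to\cdots$. For $T\in\cS_*$ define such a functor $-\cdot T\colon\cF\to\cF$ by
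\[
    A(p)\cdot T\coloneqq(A\wedge T^{\wedge p})(p),
\]
with the transition maps $T^{\wedge p}\to T^{\wedge(p+1)}$ that double the last coordinate. Checking on the objects $A(p)$, we find natural equivalences
\begin{equation}\label{eq:action}
    Y\cdot S^0\simeq Y,\qquad (Y\cdot T)\cdot T'\simeq Y\cdot(T\wedge T'),
\end{equation}
and we find that $(Y\cdot T)_j$ is the colimit of the zigzag
\begin{equation}\label{eq:zigzag}
    Y_j\wedge T^{\wedge j}\longleftarrow Y_{j+1}\wedge T^{\wedge j}\longrightarrow Y_{j+1}\wedge T^{\wedge(j+1)}\longleftarrow Y_{j+2}\wedge T^{\wedge(j+1)}\longrightarrow\cdots .
\end{equation}

\begin{defn}
The \emph{Rees functor} of $Y\in\cF$ is $R_Y\colon\cS_*\to\cC$, $T\mapsto(Y\cdot T)_1$. The \emph{weighted tower} of $Y$ is the Taylor tower of $R_Y$ evaluated at $S^0$:
\[
    P^w_nY\coloneqq(P_nR_Y)(S^0),\qquad W^n_rY\coloneqq(F^n_rR_Y)(S^0),\qquad\bW_nY\coloneqq(\bD_nR_Y)(\Si S^0).
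\]
It is a tower under $R_Y(S^0)=Y_1$, with layers $W^n_1Y=\Oi\bW_nY$. We write $W^n\coloneqq W^n_\infty$.
\end{defn}

\begin{ex}\label{ex:single}
For $Y=A(p)$ we have $R_Y(T)=A\wedge T^{\wedge p}$. Then $D_qI\circ R_Y$ is $pq$-homogeneous, so $P_qI\circ R_Y$ is $pq$-excisive by (T2) and induction. Moreover, $F^qI\circ R_Y$ is $pq$-reduced by Lemma~\ref{lem:lowest}. Therefore
\[
    P^w_n(A(p))\simeq P_{\lfloor n/p\rfloor}I(A).
\]
By Lemma~\ref{lem:obstruction} the maps $\kappa$ agree too, so the weighted differential $d_{ps}$ is the usual $d_s$. For $p=1$ we recover the Goodwillie tower of $A$.
\end{ex}

%%%%%%%%%%%
\subsection{The layers}\label{subsec:layers}

Since $V$ preserves colimits, Lemma~\ref{lem:lowest}(2) identifies $\bD V$ with the free left $\bL$-module
\begin{equation}\label{eq:DV}
    \bD V(E)=\bL\big(\textstyle\bigoplus_pE_p\big)=\bigoplus_{j\geq1}\bL_j(E).
\end{equation}

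\begin{prop}\label{prop:layers}
\leavevmode
\begin{enumerate}
\item For $1\leq r\leq\infty$ we have $\bD(W^n_r\spl)\simeq\bigoplus_{n\leq j<n+r}\bL_j$. The natural maps between these functors, including $W^1\spl=V$, induce the evident inclusions and projections.
\item There is an equivalence $\bW_nY\simeq\bL_n(\gr\Si Y)$, natural in $Y\in\cF$, such that the resulting symbol $\sigma\colon W^n_1\spl\to\Oi\bL_n$ has $\bD\sigma=\mathrm{id}$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Derivatives.}
The functor $Y\mapsto R_{\spl Y}(T)=\bigvee_pY_p\wedge T^{\wedge p}$ preserves colimits. By Lemma~\ref{lem:lowest}(2) its power series is $E\mapsto\bigoplus_j\bL_j\big((E_p\wedge T^{\wedge p})_p\big)$, naturally in $T$. The $j$-th summand is $j$-homogeneous in $T$. The Taylor tower in the variable $T$ is built from finite limits and sequential colimits, so it commutes with each $\bD_k$ taken in the variable $Y$. Setting $T=S^0$ proves (1).

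\textbf{Split objects.}
By Lemma~\ref{lem:lowest}(1) the map $R_Y\to P_nI\circ R_Y$ is a $P_n$-equivalence of functors of $T$. Its target is $n$-excisive in $Y$, since $Y\mapsto R_Y(T)$ preserves colimits. Hence $\bW_n\spl\colon\cG\to\Sp\cC$ is $n$-excisive. By (1) its power series is $\bL_n$.

We have $\bL_n=\bigoplus_{\vec q}\bL_{\vec q}$, where $\vec q=(q_p)_p$ runs through the finitely many sequences with $\sum pq_p=n$, and $\bL_{\vec q}$ is homogeneous of degree $q_p$ in $E_p$. Let $P_{\vec q}$ be the operation that sets $Y_p=*$ if $q_p=0$, and applies $P_{q_p}$ in the variable $Y_p$ otherwise. Its values are $(\sum q_p)$-excisive \cite[\S6.1.3]{HA}. It is built from finite limits, sequential colimits and precomposition with colimit-preserving functors, so it commutes with $\bD$. On power series it keeps the summands of multidegree at most $\vec q$, and the only such summand of $\bL_n$ is $\bL_{\vec q}$. Thus $P_{\vec q}(\bW_n\spl)$ is the homogeneous functor $\bL_{\vec q}\Si$. The map
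\[
    \bW_n\spl\longrightarrow\prod_{\vec q}P_{\vec q}(\bW_n\spl)\simeq\bL_n\Si
\]
is a map of $n$-excisive functors that is an equivalence on $\bD$. So it is an equivalence.

\textbf{All objects.}
Let $T=S^1\wedge T'$. A nullhomotopy of the diagonal $S^1\to S^1\wedge S^1$ makes all right-pointing arrows in \eqref{eq:zigzag} null, naturally in $Y$ and $T'$. The colimit is then the wedge of the cofibres of the left-pointing arrows. That is, $R_Y\circ\Sigma\simeq R_{\spl\gr Y}\circ\Sigma$. We have $\bD_n(R\circ\Sigma)=\bD_nR\circ\Sigma$ for any $R$, and $\Sigma$ is invertible on spectra. Hence
\[
    \bW_nY\simeq\bW_n(\spl\gr Y)\simeq\bL_n(\gr\Si Y).
\]
For this equivalence $\bD\sigma$ is an automorphism of $\bL_n$. We compose with its inverse to obtain (2).
\end{proof}

%%%%%%%%%%%
\subsection{Connective functors}\label{subsec:connective}

Call a functor $G\colon\cB\to\cF$ \emph{connective} if $G_p$ is $p$-reduced for all $p$. For example, $F^\bullet\Phi$ is connective. So is $T\mapsto Y\cdot T$, by \eqref{eq:zigzag} and (T1), since $T\mapsto T^{\wedge b}$ is $b$-reduced.

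\begin{prop}\label{prop:key}
If $G$ is connective, then so is $WG$.
\end{prop}
\begin{proof}
Put $Q(X,T)\coloneqq R_{G(X)}(T)$, and indicate by a superscript the variable in which $\bD_k$ is taken. We claim that $\bD^X_kQ$ is $k$-excisive in $T$. Since $\bD^X_k$ commutes with the Taylor tower in $T$, the claim gives $\bD_k(W^nG)=0$ for $k<n$, as required.

By Lemma~\ref{lem:lowest}(1), the functor $F^{k+1}I\circ Q$ is $(k+1)$-reduced in $X$. So $\bD^X_kQ$ is an iterated extension of the functors $\bD^X_k(\bD_qI\circ\Si Q)$ with $q\leq k$, naturally in $T$. Write $\bD_qI(E)=\partial_q(E,\dots,E)_{h\Sigma_q}$, where $\partial_q$ preserves colimits in each variable. By \eqref{eq:zigzag}, the functor $\Si Q$ is a colimit of functors $\Si G_a(X)\wedge T^{\wedge b}$ with $b\leq a$. Therefore $\bD_qI\circ\Si Q$ is an iterated colimit of functors
\[
    \partial_q\big(\Si G_{a_1}(X),\dots,\Si G_{a_q}(X)\big)\wedge T^{\wedge(b_1+\dots+b_q)},\qquad b_i\leq a_i .
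\]
By Theorem~\ref{thm:BB}(2) such a functor is $(\sum a_i)$-reduced in $X$. If $\sum a_i>k$, then $\bD^X_k$ of it vanishes. Otherwise $\sum b_i\leq k$, and $\bD^X_k$ of it is $k$-excisive in $T$. For functors with stable target, $\bD^X_k$ preserves colimits and $k$-excisive functors are closed under colimits. This proves the claim.
\end{proof}

Now let $G$ be connective and let $\epsilon\colon G_1\to\Phi$ be a map. The fibre of $G_1\to P^w_nG$ is $W^{n+1}G$, so this map is a $P_n$-equivalence. We obtain a map of towers under $\epsilon$, natural in $(G,\epsilon)$:
\begin{equation}\label{eq:mu}
    \mu\colon\ P^w_nG\longrightarrow P_n(P^w_nG)\xleftarrow{\ \simeq\ }P_nG_1\xrightarrow{\ \epsilon\ }P_n\Phi .
\end{equation}
We also write $\mu\colon W^n_rG\to F^n_r\Phi$ for the induced maps of fibres.

%%%%%%%%%%%
\subsection{Truncated composites}\label{subsec:composites}

Fix $n$. For $1\leq r\leq\infty$ consider the functors
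\[
    G^r\coloneqq(F^p_r\Phi)_{p\geq1}\colon\cB\to\cG,\qquad H^r\coloneqq W^n_r\spl\colon\cG\to\cC .
\]
Leading terms define symbols $\tau\colon G^r\to\Oi\bA$ and $\sigma\colon H^r\to\Oi\bL_n$, for which $\bD\tau$ and $\bD\sigma$ are the projections. Here we use that Taylor towers of functors $G$ into $\cG$ are formed componentwise. We identify the $p$-th component of $\bD G$ with $\bD G_p$ through $m\colon\bD_1\pr_p\circ\bD G\to\bD(\pr_pG)$. By Lemma~\ref{lem:symbols} this is compatible with symbols.

\begin{lem}\label{lem:fibre}
\leavevmode
\begin{enumerate}
\item The functor $H^rG^r$ is $n$-reduced, and $m$ identifies $\bD_n(H^rG^r)$ with $\bL_n(\bA)$.
\item Let $r<r'\leq\infty$ and $N\coloneqq n+r$. Then $f\colon H^{r'}G^{r'}\to H^rG^r$ is a $P_{N-1}$-equivalence. Moreover, $m$ identifies $\bD_N(\fib f)$ with the degree $N$ part of the fibre of the projection $\bD H^{r'}\circ\bD G^{r'}\to\bD H^r\circ\bD G^r$, which is
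\begin{equation}\label{eq:K}
    \bL_N(\bA)\oplus\bL'_n(\bA;\bA[r]).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We use Theorem~\ref{thm:BB}(2). The monad $\bD I_\cG$ is $\bL$ applied in each component. By Proposition~\ref{prop:layers}(1), the $k$-simplices of the bar construction for $H^{r'}G^{r'}$ are
\[
    \bigoplus_{n\leq j<n+r'}\bL_j(M),\qquad\text{where }M_p\coloneqq\bL^{\circ k}\Big(\bigoplus_{0\leq i<r'}\bA_{p+i}\Big).
\]
Expand this by multilinearity. Every summand of $M_p$ has degree at least $p$, with equality only for $\bA_p$ itself. So the bar construction vanishes in degrees below $n$, and is constantly $\bL_n(\bA)$ in degree $n$. This holds for every value of $r'$, which proves (1).

The map induced by $f$ is a projection. It discards the summands with $j\geq N$, and those in which some input $M_p$ involves an $\bA_{p+i}$ with $i\geq r$. Such an input has degree at least $p+r$, with equality only for $\bA_{p+r}$ itself. Hence all discarded summands have degree at least $N$, and those of degree $N$ form \eqref{eq:K}. The latter all come from $k=0$ by degeneracy. So the simplicial object of fibres is zero in degrees below $N$ and constant in degree $N$, which proves (2).
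\end{proof}

The functor $\spl G^\infty$ is connective, and it maps to $F^\bullet\Phi$ by the counit. Let $\epsilon\colon VG^\infty\to\Phi$ be the resulting map. From \eqref{eq:mu} we get $\mu\colon H^\infty G^\infty\to F^n\Phi$.

\begin{lem}\label{lem:Lie}
The composite $\bD H^\infty\circ\bD G^\infty\xrightarrow{m}\bD(H^\infty G^\infty)\xrightarrow{\mu}\bD F^n\Phi\subseteq\bD\Phi$ is the restriction of
\[
    \bL\big(\textstyle\bigoplus_p\bD F^p\Phi\big)\longrightarrow\bL(\bD\Phi)\xrightarrow{\ \lambda\ }\bD\Phi,
\]
where the first map is induced by the sum of the inclusions. Moreover, the composite $H^\infty G^\infty\xrightarrow{\mu}F^n\Phi\to D_n\Phi$ is homotopic to $\Oi\lambda\circ(\sigma*\tau)$.
\end{lem}
\begin{proof}
Since $\mu$ lies over $\epsilon$, the first composite is the restriction of $\bD\epsilon\circ m\colon\bD V\circ\bD G^\infty\to\bD\Phi$. This is a map of left $\bL$-modules, because $m$ is associative and natural. By \eqref{eq:DV} its source is free on $\bigoplus_p\bD F^p\Phi$, and on the $p$-th summand it is induced by $F^p\Phi\to\Phi$. This proves the first statement.

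The two maps in the second statement go from an $n$-reduced to an $n$-homogeneous functor, so it suffices to compare them on $\bD_n(H^\infty G^\infty)\simeq\bL_n(\bA)$. Both induce $\lambda$ there: the first by what we just proved, and the second by Lemma~\ref{lem:symbols}.
\end{proof}

%%%%%%%%%%%
\subsection{The action on Taylor towers}\label{subsec:proof-A}

\begin{proof}[Proof of Theorem~\ref{mainthm:A}]
Part (1) is Proposition~\ref{prop:layers}(2).

\textbf{The map of towers.}
Take $G=F^\bullet\Phi$ and $\epsilon=\mathrm{id}$ in \eqref{eq:mu}. The map of towers in (2) is $\mu\circ P^w_n(x)$. By naturality of (1), it suffices to show that
\[
    \mu\colon\ W^n_1F^\bullet\Phi\simeq\Oi\bL_n(\gr\Si F^\bullet\Phi)\longrightarrow\Oi\bA_n
\]
is induced by the leading term $\gr\Si F^\bullet\Phi\to\bA$ followed by $\lambda$. By Lemma~\ref{lem:Lie}, this is true after precomposing with
\[
    H^\infty G^\infty\longrightarrow W^n_1\spl G^\infty\longrightarrow W^n_1F^\bullet\Phi .
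\]
As $\Oi\bA_n$ is $n$-excisive, we only need these two arrows to be $P_n$-equivalences. The first has $(n+1)$-reduced fibre by Proposition~\ref{prop:key}. The second is $\Oi\bL_n$ applied to the maps $\Si F^p\Phi\to\gr_p\Si F^\bullet\Phi$. These are $P_p$-equivalences of $p$-reduced functors, so the second arrow is a $P_n$-equivalence by Theorem~\ref{thm:BB}(2).

\textbf{The monad.}
Let $\cM$ be the category of those reduced finitary endofunctors $\Psi$ of $\cF$ for which $\Psi G$ is connective whenever $G$ is. It is monoidal under composition, and contains $W$ by Proposition~\ref{prop:key}. Let $K(Y)$ be the constant sequence on $Y_1$. Evaluation at $1$ is left adjoint to forming constant sequences, so $K$ is a monad. Hence the category $\cM_{/K}$ of objects of $\cM$ equipped with a map to $K$ is monoidal. We show that $W\to K$ is terminal in it. Then $W$ has a unique algebra structure in $\cM_{/K}$, which makes it a monad.

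As $W$ is the fibre of $K\to(P^w_{n-1})_n$, we need $\Nat(\Psi,(P^w_{n-1})_n)$ to be contractible for $\Psi\in\cM$. This space is a limit of the spaces $\Nat(\Psi_j,P^w_{n-1})$ with $j\geq n$. By restriction to $T=S^0$, each of these is a retract of the space of transformations
\[
    \Psi_j(Y\cdot T)\longrightarrow P^w_{n-1}(Y\cdot T)
\]
of functors of $(Y,T)$. The source is $n$-reduced in $T$, since $T\mapsto Y\cdot T$ is connective. By \eqref{eq:action} and (T1) the target is $(P_{n-1}R_Y)(T)$, which is $(n-1)$-excisive in $T$. So this space is contractible.

\textbf{The algebra.}
The constant sequence on $\Phi$ is a $K$-module. Hence $\cM_{/K}$ acts on the category of connective functors $\cB\to\cF$ equipped with a map to that constant sequence. By (T1), the object $F^\bullet\Phi$ is terminal in this category. It therefore has a unique $W$-module structure there, and the action map is $\mu$. For $\Phi=I$ we have $F^\bullet X=W(X(1))$ by Example~\ref{ex:single}, and by uniqueness the structure is the free one.
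\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentials}\label{sec:differentials}

We prove the chain rule in \S\ref{subsec:chain} and the Leibniz rule for compositions in \S\ref{subsec:Leibniz}.

%%%%%%%%%%%
\subsection{The chain rule}\label{subsec:chain}

We realise the three terms of \eqref{eq:chain} by natural transformations in $X$, and compare those using Lemma~\ref{lem:obstruction}.

\begin{proof}[Proof of Theorem~\ref{mainthm:B}]
Put $N\coloneqq n+r$. In the notation of \S\ref{subsec:composites} write $H\coloneqq H^r$, $G\coloneqq G^r$, $H'\coloneqq H^{r+1}$ and $G'\coloneqq G^{r+1}$.

\textbf{The cycle.}
By Lemma~\ref{lem:fibre}(2), the map $H^\infty G^\infty\to H'G'$ is a $P_N$-equivalence, and $f\colon H'G'\to HG$ is a $P_{N-1}$-equivalence. Applying $P_N$ and $P_{N-1}$ to $\mu\colon H^\infty G^\infty\to F^n\Phi$ thus gives a commutative square under $\mu$:
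\begin{equation}\label{eq:square}
\begin{tikzcd}
    H'G'\rar{\mu_{r+1}}\dar[swap]{f} & F^n_{r+1}\Phi\dar\\
    HG\rar{\mu_r} & F^n_r\Phi .
\end{tikzcd}
\end{equation}
View $Y=(Y_p)$ as an object of $\cG$. The given cycles are then maps $x\colon Y\to G(X)$ and $\theta\colon Z\to H(Y)$, and we define
\[
    \theta(x)\coloneqq\mu_r\circ H(x)\circ\theta .
\]
The composite of $\mu_r$ with $F^n_r\Phi\to D_n\Phi$ is $\Oi\lambda\circ(\sigma*\tau)$. This follows from Lemma~\ref{lem:Lie}, as $H^\infty G^\infty\to HG$ is a $P_n$-equivalence. So the leading term of $\theta(x)$ is $\bar x_\#\circ\bar\theta$.

\textbf{Three transformations.}
The maps \eqref{eq:kappa} for the Rees functors and for $\Phi$ give symbols
\[
    \kappa^H\colon H\to\Oi\Sigma\bL_N,\qquad\kappa^G\colon G\to\Oi\Sigma\bA[r],
\]
with fibres $H'$ and $G'$. With $\pr$ as in \eqref{eq:derivation}, define three maps $HG\to\Oi\Sigma\bA_N$ by
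\[
    \beta_0\coloneqq\kappa\circ\mu_r,\qquad
    \beta_1\coloneqq\Oi\Sigma\lambda\circ(\kappa^H*\tau),\qquad
    \beta_2\coloneqq\Oi(\Sigma\lambda\circ\pr)\circ\big(\sigma*(\tau,\kappa^G)\big).
\]
Evaluate them at $X$ and precompose with $H(x)\circ\theta$. Since $\kappa^H$ and $\sigma$ are natural, we obtain $d_r(\theta(x))$, $\Sigma\bar x_\#\circ d_r\theta$ and $\delta_{\bar x}(d_rx)\circ\bar\theta$, respectively. It remains to show that $\beta_0\simeq\beta_1+\beta_2$.

Each $\beta_i\circ f$ has a preferred nullhomotopy. For $\beta_0$ it comes from \eqref{eq:square}, and for $\beta_1$ from the nullhomotopy of $\kappa^H$ on $H'$. For $\beta_2$ it comes from the nullhomotopy of $\kappa^G$ on $G'$, because $\pr$ vanishes on the summand $\bL_n(\bA)$. By Lemma~\ref{lem:fibre}(2) we get maps
\[
    \beta_i^\flat\colon\ \bK=\bL_N(\bA)\oplus\bL'_n(\bA;\bA[r])\longrightarrow\bA_N .
\]

\textbf{Computing $\beta_0^\flat$.}
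We have $\kappa^\flat=\mathrm{id}$ and $\bD_NF^n_r\Phi=0$. So $\beta_0^\flat$ is the composite
\[
    \bK\longrightarrow\bD_N(H'G')\xrightarrow{\mu_{r+1}}\bD_NF^n_{r+1}\Phi=\bA_N .
\]
The first arrow is the restriction of $m$ to the summand $\bK$ of $\bD H'\circ\bD G'$. In degree $N$ the projection $\bD H^\infty\circ\bD G^\infty\to\bD H'\circ\bD G'$ is an equivalence. Hence Lemma~\ref{lem:Lie} gives $\beta_0^\flat=(\lambda,\lambda)$.

\textbf{Computing $\beta_1^\flat$.}
Lemma~\ref{lem:symbols} is natural in the symbols, so it applies to symbols together with their nullhomotopies. It shows that $\beta_1^\flat$ is $\lambda$ composed with the map of vertical fibres, in degree $N$, of
\[\begin{tikzcd}
    \bD H'\circ\bD G'\rar\dar & \bD H'\circ\bA\rar\dar & 0\dar\\
    \bD H\circ\bD G\rar{\bD\tau} & \bD H\circ\bA\rar{\bD\kappa^H} & \Sigma\bL_N(\bA).
\end{tikzcd}\]
The left square consists of projections, and induces the projection $\bK\to\bL_N(\bA)$. The right square is the fibre sequence of $\kappa^H$, so it induces the identity of $\bL_N(\bA)$ by Proposition~\ref{prop:layers}(2). Thus $\beta_1^\flat=(\lambda,0)$.

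\textbf{Computing $\beta_2^\flat$.}
In the same way, $\beta_2^\flat$ is $\lambda$ composed with the map of vertical fibres, in degree $N$, of
\[\begin{tikzcd}[column sep=small]
    \bD H'\circ\bD G'\rar\dar & \bL_n(\bD G')\rar\dar & \bL_n(\bA)\rar\dar & 0\dar\\
    \bD H\circ\bD G\rar & \bL_n(\bD G)\rar & \bL_n(\bA\oplus\Sigma\bA[r])\rar & \bL'_n(\bA;\Sigma\bA[r]),
\end{tikzcd}\]
where the bottom row is induced by $\bD\sigma$, $(\bD\tau,\bD\kappa^G)$ and $\pr$. The left square induces the projection $\bK\to\bL'_n(\bA;\bA[r])$. On this summand the composite of the other two squares is the exact functor $\bL'_n(\bA;-)$ applied to the fibre sequence $\bA[r]\to0\to\Sigma\bA[r]$ given by $\kappa^G$. It therefore induces the identity, and $\beta_2^\flat=(0,\lambda)$.

We conclude that $\beta_0^\flat\simeq\beta_1^\flat+\beta_2^\flat$, and Lemma~\ref{lem:obstruction} completes the proof.
\end{proof}

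%%%%%%%%%%%
\subsection{Compositions}\label{subsec:Leibniz}

Once we have a pairing of filtrations, the argument is the usual one for products in homotopy spectral sequences (compare \cite{Dugger}), except that filtration degrees multiply.

\begin{proof}[Proof of Theorem~\ref{mainthm:C}]
\textbf{The pairing.}
By Lemma~\ref{lem:lowest}(1) the functor $F^jI\circ F^i\Phi$ is $ij$-reduced. By (T1) its map to $I\circ\Phi=\Phi$ lifts to $F^{ij}\Phi$, uniquely as a map of diagrams in $(i,j)$. Put
\[
    A_i\coloneqq\Map(Y,F^i\Phi(X)),\qquad B_j\coloneqq\Map(Z,F^jY),\qquad C_k\coloneqq\Map(Z,F^k\Phi(X)),
\]
and define $\bar A_i,\bar B_j,\bar C_k$ in the same way from the layers. Sending $(a,b)$ to $F^jI(a)\circ b$, followed by the lift, gives pairings $A_i\wedge B_j\to C_{ij}$ that are natural in $(i,j)$.

The composite $F^jI\circ F^i\Phi\to F^{ij}\Phi\to D_{ij}\Phi$ induces $\lambda\colon\bD_jI\circ\bA_i\to\bA_{ij}$ on $\bD_{ij}$, by naturality of $m$. By Lemmas~\ref{lem:lowest}(1) and~\ref{lem:symbols} it is homotopic to the $*$-product of the two leading term symbols, followed by $\Oi\lambda$. So our pairings lie over the pairings $\bar A_i\wedge\bar B_j\to\bar C_{ij}$ of \eqref{eq:pairing}. This is compatible with the nullhomotopies on all deeper stages $F^{j'}I\circ F^{i'}\Phi$, because the space of maps from such a stage to $D_{ij}\Phi$ is contractible when $i'j'>ij$.

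\textbf{The cycle.}
The fibre of $F^p\Phi\to F^p_r\Phi$ is $F^{p+r}\Phi$. Since $t,t'\geq1$, we can represent $x$ and $\theta$ by maps of pointed pairs
\[
    (D^t,S^{t-1})\to(A_p,A_{p+r}),\qquad(D^{t'},S^{t'-1})\to(B_q,B_{q+s}).
\]
Their product is a map of squares
\[
\begin{tikzcd}[column sep=small]
    S^{t-1}\wedge S^{t'-1}\rar\dar & S^{t-1}\wedge D^{t'}\dar\\
    D^t\wedge S^{t'-1}\rar & D^t\wedge D^{t'}
\end{tikzcd}
\quad\longrightarrow\quad
\begin{tikzcd}[column sep=small]
    C_{(p+r)(q+s)}\rar\dar & C_{pq+qr}\dar\\
    C_{pq+ps}\rar & C_{pq}.
\end{tikzcd}
\]
The boundary sphere of $D^t\wedge D^{t'}$ is the pushout of the other three corners, so it maps to $C_{pq+\ell}$. We obtain an element of $\pi_{t+t'}(C_{pq},C_{pq+\ell})$, that is, an $\ell$-cycle $x\bullet\theta$. Its leading term is $\bar x\bullet\bar\theta$.

\textbf{The differential.}
The class $d_\ell(x\bullet\theta)$ is the map from the boundary sphere to $\bar C_{pq+\ell}$. Since $(p+r)(q+s)>pq+\ell$, it factors through the quotient by $S^{t-1}\wedge S^{t'-1}$, which is
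\[
    (S^{t-1}\wedge S^{t'})\vee(S^t\wedge S^{t'-1}).
\]
On the first summand the map is $d_rx\bullet\bar\theta$ if $qr=\ell$, and null if $qr>\ell$. On the second it is $\bar x\bullet d_s\theta$ if $ps=\ell$, and null if $ps>\ell$. As $\bar C_{pq+\ell}$ is an infinite loop space, only the stable class of the quotient map matters. Its two degrees are $1$ and $(-1)^t$, which gives the formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculi}\label{sec:calculi}

We return to $\cC=\cS_*$. In \S\ref{subsec:htpy} we spell out the theorems for particular operations, and in \S\ref{subsec:istpy} we turn to embeddings.

%%%%%%%%%%%
\subsection{Homotopy calculus}\label{subsec:htpy}

\subsubsection{Brackets}
For $\Phi=I$ and simply connected $X$, the following is the Leibniz rule of \cite{Malin}.

\begin{cor}\label{cor:bracket}
Let $x\in\pi_aF^p_r\Phi(X)$ and $y\in\pi_bF^{p'}_r\Phi(X)$, where $a,b\geq1$. Then the spectral Lie bracket $[\bar x,\bar y]$ is the leading term of an $r$-cycle whose differential is $\pm[d_rx,\bar y]\pm[\bar x,d_ry]$. If $x$ and $y$ lift to $F^p\Phi(X)$ and $F^{p'}\Phi(X)$, then the Whitehead product of the lifts has filtration at least $p+p'$ and leading term $\pm[\bar x,\bar y]$.
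\end{cor}
\begin{proof}
Let $c(A,B)\coloneqq\fib(A\vee B\to A\times B)$. Its power series consists of the summands of $\bL(E\oplus E')$ that involve both variables. By Theorem~\ref{thm:BB}(2) the functor $T\mapsto c(A\wedge T^{\wedge p},B\wedge T^{\wedge p'})$ is $(p+p')$-reduced. So $c(A,B)\to A\vee B$ lifts naturally to $W^{p+p'}(A(p)\vee B(p'))$.

Consider the leading term of this lift. Its components in the summands that involve only one variable are null, since $c(A,*)=c(*,B)=*$. The only other summand of weight $p+p'$ is $\partial_2I\wedge A\wedge B$, and by Proposition~\ref{prop:layers} the component there is the bilinearisation of $c$.

For $A=S^a$ and $B=S^b$ the Whitehead product lifts to $c(A,B)$, and bilinearisation sends it to a generator of $\pi_{a+b-1}(\partial_2I\wedge A\wedge B)\cong\mathbb{Z}$, by the case $n=2$ of \cite[\S4.2]{Kos}. It therefore gives a class $\theta$ in $W^{p+p'}$ whose leading term is the bracket up to sign, and $d_r\theta=0$ for all $r$. Now apply Theorems~\ref{mainthm:B} and~\ref{mainthm:A}. The signs in the differential come from moving the suspension coordinate in \eqref{eq:derivation}.
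\end{proof}

\subsubsection{Power operations}
The operations of arity $q$ on one class of degree $k$ are the elements of $\pi_*D_qS^k$. If $S^k$ is placed in weight $p$, then every such element is a $p$-cycle by Example~\ref{ex:single}. So Theorem~\ref{mainthm:B} applies without any condition on the operation.

\begin{cor}\label{cor:power}
Let $x\in\pi_kF^p_r\Phi(X)$ with $r\leq p$, and let $\theta\in\pi_jD_qS^k$. Then $\bar x_\#\theta$ is the leading term of an $r$-cycle whose differential is
\[
    \delta_{\bar x}(d_rx)\,\theta\quad\text{if }r<p,\qquad\qquad
    \delta_{\bar x}(d_px)\,\theta+\bar x_\#(d_1\theta)\quad\text{if }r=p.
\]
Here $d_1\theta$ is the first differential in the Goodwillie spectral sequence of $S^k$.
\end{cor}

For $q=1$ the operation $\theta$ is a stable homotopy class, and $\delta_{\bar x}(d_rx)\theta=d_rx\circ\theta$. So in filtration $p$ the differentials $d_r$ with $r<p$ are linear over the stable stems, and $\bar x_\#(d_1\theta)$ measures the failure of $d_p$ to be linear. For $q=2$ we have $\delta_{\bar x}(d_rx)\theta=\pm[\bar x,d_rx]\circ\mathrm{tr}(\theta)$, where $\mathrm{tr}\colon\bD_2I(\Si S^k)\to\Sigma^{-1}\Si S^{2k}$ is the transfer for $\Sigma_2$.

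For operations that desuspend we can go further. Let $\mathrm{E}\colon\pi_jD_qS^{k-1}\to\pi_{j+1}D_qS^k$ be the suspension homomorphism.

\begin{cor}\label{cor:Kudo}
Let $x\in\pi_kF^p_r\Phi(X)$ and $\theta\in\pi_jF^q_sS^{k-1}$, where $j,k\geq1$ and $ps>qr$. Then $\bar x_\#(\mathrm{E}\bar\theta)$ is the leading term of a $qr$-cycle whose differential is $\pm(d_rx)_\#\bar\theta$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{mainthm:C} with $Y=S^{k-1}$, $Z=S^{j-1}$ and $t=t'=1$. The map $\mathrm{E}$ is induced by the assembly map $S^1\wedge D_qY\to D_q(S^1\wedge Y)$, so $\bar x\bullet\bar\theta=\pm\bar x_\#(\mathrm{E}\bar\theta)$.
\end{proof}

If $\theta$ lifts to $\pi_jF^qS^{k-1}$, then $s$ can be taken arbitrarily large, so the corollary holds for every $r$.

\begin{rem}\label{rem:sharp}
The first summand in \eqref{eq:chain} cannot be omitted. Take $\Phi=I$, let $Y=X$ be placed in weight one, and let $x$ be the identity. Then $d_rx=0$ and $\theta(x)=\theta$. So the formula without the first summand would force all Goodwillie differentials of $X$ to vanish. This fails for $X=S^2$, because its tower converges and $\pi_5S^2\cong\mathbb{Z}/2$ does not surject onto $\pi^s_5S^2\cong\mathbb{Z}/24$.
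\end{rem}

%%%%%%%%%%%
\subsection{Isotopy calculus}\label{subsec:istpy}

Let $d\geq4$, let $T_n$ be the $n$-th stage of the embedding tower of $\Embp(D^1,D^d)$, and put $L_{n+1}\coloneqq\fib(T_{n+1}\to T_n)$. We recall the following from \cite[\S1.2]{Kos}. There are isomorphisms $\pi_{n(d-3)}L_{n+1}\cong\mathrm{Lie}(n)$, under which $[-,-]_{\mathrm{ext}}$ is the bracket of Lie words. The map from $\Embp(D^1,D^d)$ to $T_{n+1}$ is an isomorphism on $\pi_{n(d-3)}$. The grasper homomorphism $\mathfrak{r}_n\colon\mathrm{Lie}(n)\to\pi_{n(d-3)}\Embp(D^1,D^d)$ then corresponds to the map induced by $L_{n+1}\to T_{n+1}$.

\begin{prop}\label{prop:isotopy}
Let $g$ generate $\pi_{d-3}L_2$. In the spectral sequence of the tower $(T_n)$ the class $g$ is a boundary, but $[g,g]_{\mathrm{ext}}$ is not. Moreover, there is no bilinear pairing on $\pi_*\Embp(D^1,D^d)$ that sends $(\mathfrak{r}_1(g),\mathfrak{r}_1(g))$ to $\mathfrak{r}_2([g,g]_{\mathrm{ext}})$.
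\end{prop}
\begin{proof}
We use the well-known fact that $T_2$ is contractible. Indeed, in the punctured knots model $T_2$ is the limit of a punctured $3$-cube. Its vertices are three contractible spaces, three copies of $S^{d-1}$, and $(S^{d-1})^3$, which records two tangent directions and the direction between two points. The three spheres map to the product by $v\mapsto(v,*,*)$, $(v,v,v)$ and $(*,*,v)$. The alternating sum of these maps is an isomorphism on all homotopy groups, so the limit is contractible.

It follows that $g$ dies in $T_2$, so it is a boundary and $\mathfrak{r}_1(g)=0$. It also follows that $L_3\to T_3$ is an equivalence. The class $[g,g]_{\mathrm{ext}}$ generates $\pi_{2d-6}L_3\cong\mathrm{Lie}(2)\cong\mathbb{Z}$, so it is not a boundary and its image under $\mathfrak{r}_2$ is nonzero.
\end{proof}

In a spectral sequence with a Leibniz rule the product of two boundaries is a boundary. So Corollary~\ref{cor:bracket} has no analogue for $[-,-]_{\mathrm{ext}}$. Likewise, the bracket of grasper classes in \cite[\S1.2]{Kos} has to be read as an operation on the Lie words that label them, since it is not bilinear in their homotopy classes.

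\end{document}
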